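# Two-loop TC corrections to single-top-quark production at hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The corrections to $q\bar q'\to t\bar b$ from the pseudo-Goldstone bosons (PGBs) of technicolor (TC) have been known at one loop. We obtain their two-loop QCD correction in closed form, at leading power in the heavy boson masses, for any number of color-singlet or color-octet scalars with arbitrary mass ratios. For split weak doublets, QCD enhances the contribution of every pair of states, by 12–19% for octets at $\alpha_s=0.095$. In the one-generation model the PGB correction is not ultraviolet finite, contrary to the earlier calculation. QCD multiplies the coefficient of its logarithm by $1+65\alpha_s/12\pi$, and also generates a tensor coupling that does not decouple.

PACS numbers: 12.15.Lk, 12.38.Bx, 12.60.Nz, 14.65.Ha

## I. Introduction

The top quark is the only known fermion with a mass near the electroweak scale. Any boson associated with the origin of that mass couples strongly to it and can modify its weak current through loops.

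Single top quarks probe this current in three ways: by spacelike $W$ exchange, by $tW$ production, and by the $s$-channel process $q\bar q'\to t\bar b$. The last has now been observed at the LHC [1]. In the standard model (SM), its QCD and Yukawa corrections were computed in Ref. [2], and its QCD corrections are known at next-to-next-to-leading order up to subleading color terms [3].

The effects of new scalars are known less accurately. Lu, Cao, Huang, Zhang and Xiao [4] computed the one-loop PGB correction in the one-generation technicolor model (OGTM) [5] and reported a finite result of at most $-2.4\%$. Later one-loop studies treated top-pions [6,7], two Higgs doublets [7], and the tensor coupling induced by color octets [8]. Direct extended-technicolor effects were studied in Ref. [9], and the non-decoupling logarithm of a heavy Higgs boson in Ref. [10]. The closest two-loop work is that of Degrassi and Slavich [11], on the QCD corrections to charged singlet and octet scalar loops in $Z\to b\bar b$. Those effects vanish for heavy scalars. We know of no corresponding two-loop result for the $Wtb$ vertex, where the charged and neutral masses both enter and the effect need not decouple.

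In this paper we supply that result for heavy scalars. The main formulas are Eqs. (11) and (25). They give the complete correction of order $\alpha_s\times(\text{Yukawa})^2$ at leading power, including real gluon emission. For the OGTM we also correct the one-loop result and find the additional terms of the same order that come from the anomaly and the two-PGB vertex.

Section II contains the model and the calculation. Section III gives the numerical results and the limits of their validity.

## II. One- and two-loop corrections from PGBs

In the OGTM the technifermion condensate breaks $SU(8)_L\times SU(8)_R$ to the vector subgroup. We write $\Sigma=\exp(2i\pi/F_\pi)$, with $F_\pi=123$ GeV, and

$$
\mathcal L=\frac{F_\pi^2}{4}\,{\rm Tr}\,D_\mu\Sigma^\dagger D^\mu\Sigma-\left[m\,\bar t_R(\Sigma^\dagger q_L)_U+{\rm h.c.}\right]+\mathcal L_{\rm mass}+\mathcal L_{\rm WZW}. \tag{1}
$$

Here $m$ is the top mass, $q_L=(t_L,b_L)$, and $U$ labels the up-type techniquark row. The covariant derivative is $D\Sigma=\partial\Sigma-i\mathcal W\Sigma-i[\mathcal G,\Sigma]$, with the gauge couplings absorbed in the weak field $\mathcal W$ and the gluon field $\mathcal G$. The color octets, $\pi\supset T^A(\tau^aP^{aA}+P^{0A})/\sqrt2$, have mass $M$. The color triplets have mass $M_3$ and no Yukawa coupling in (1). We set $m_b=0$ and $V_{tb}=1$, neglect loops of electroweak gauge bosons, and work in $d=4-2\epsilon$ dimensions. Masses inside logarithms are in units of the $\overline{\rm MS}$ scale $\mu$.

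We allow a general set of charged scalars $\phi_i^\pm$ and real neutral scalars $\phi_j$, with squared masses $a_i$ and $b_j$:

$$
\mathcal L_Y=-\bar t_RT^A\Big(\sum_i\xi_i\phi_i^{+A}b_L+\sum_j\eta_j\phi_j^At_L\Big)+{\rm h.c.},\qquad
D_\mu\phi_j\supset-\frac{ig}{\sqrt2}W^+_\mu K_{ji}\phi_i^- . \tag{2}
$$

The color weight and scalar Casimir are $(C,C_S)=(4/3,3)$ for octets. For singlets, $T^A\to1$ and $(C,C_S)=(1,0)$.

Expanding (1), the $W$ couples to a PGB pair through $-i\,{\rm Tr}\,\mathcal W^\mu[\pi,\partial_\mu\pi]$. This is the coupling of a vector field $\mathcal V=\mathcal W/2$. For the octets one finds

$$
\xi=Y,\quad \eta_3=\eta_0=\frac{Y}{\sqrt2},\quad K_3=\frac1{\sqrt2},\quad K_0=0,\qquad Y=-\frac{2im}{F_\pi}. \tag{3}
$$

We use the expansion parameters

$$
\kappa=\frac{C_F|Y|^2}{64\pi^2},\qquad h=\frac{\alpha_s}{4\pi},\qquad C_F=\frac43 . \tag{4}
$$

At lowest order $\kappa=m^2/(12\pi^2F_\pi^2)$. At order $\alpha_s$ the relation between $Y$ and $m$ involves unknown low-energy constants, so we keep the running coupling $Y$ as an input, common to all the octets.

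Terms proportional to the $W$ momentum $q^\mu$ drop out against the light-quark current. The vertex is therefore proportional to

$$
\Gamma^\mu=\Big[(1+F_1)\gamma^\mu+F_2\frac{i\sigma^{\mu\nu}q_\nu}{m}\Big]P_L
\;\simeq\;\Big[(1+F_1+F_2)\gamma^\mu-\frac{2F_2\,p^\mu}{m}\Big]P_L, \tag{5}
$$

where $p$ is the incoming $b$ momentum and $P_{L,R}=(1\mp\gamma_5)/2$. The transverse spin sum is $(\hat s-m^2)(2\hat s+m^2)/\hat s$ for $\gamma^\mu$, and the interference of $\gamma^\mu$ with $2p^\mu/m$ is $-2(\hat s-m^2)^2/\hat s$. Hence

$$
\frac{\delta\hat\sigma}{\hat\sigma_0}=2\,{\rm Re}F_1+\frac{6\hat s}{2\hat s+m^2}\,{\rm Re}F_2 . \tag{6}
$$

**One loop.** With Feynman parameters $x_0+x_1+x_2=1$, the triangle with scalars of squared masses $a,b$ adds to $\Gamma^\mu$

$$
\frac{CK\xi}{16\pi^2}\int dx_1dx_2\Big[\eta^*\gamma^\mu\Big(\frac1\epsilon-\ln\Delta\Big)+2mp^\mu\frac{x_0(x_2\eta^*+\eta)}{\Delta}\Big]P_L, \tag{7}
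$$

where $\Delta=x_0(1-x_2)m^2+x_1a+x_2b-x_1x_2\hat s-i0$.

A scalar of squared mass $a$ and an internal quark of mass $m'$ add to the inverse quark propagator

$$
\frac{C}{16\pi^2}\int_0^1dx\;n\,\Big[\frac1\epsilon-\ln\big(xa+(1-x)m'^2-x(1-x)p^2\big)\Big].
$$

For a neutral pseudoscalar, $n=|\eta|^2(x\!\not\!p-m)$. For a charged scalar, $n=|\xi|^2x\!\not\!p\,P_L$ on the $b$ line and $n=|\xi|^2x\!\not\!p\,P_R$ on the $t$ line. Writing the sum as $\not\!p\,(A_LP_L+A_RP_R)+mB$, the on-shell constants are $\delta Z_b=-A_L$ and $\delta Z_t=-A_L-m^2(A_L'+A_R'+2B')$.

In the OGTM the triangle has the pole $+\kappa/\epsilon$, and the external legs have $-2\kappa/\epsilon$. The remainder must be absorbed in a low-energy constant $c_1(\mu)$. With $a=b=M^2$ we get

$$
\begin{aligned}
F_2^{(1)}&=2\kappa m^2\int dx_1dx_2\,\frac{x_0(1-x_2)}{\Delta},\\
F_1^{(1)}&=c_1-F_2^{(1)}-2\kappa\int dx_1dx_2\ln\Delta\\
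&\quad+2\kappa\int_0^1dx\Big[x\ln(\Delta_b\Delta_t)+\frac{2m^2x(1-x)^2}{\Delta_t}-\frac{m^2x(1-x)}{M^2-(1-x)m^2}\Big],
\end{aligned} \tag{8}
$$

where $\Delta_b=xM^2+(1-x)m^2$ and $\Delta_t=xM^2+(1-x)^2m^2$. For large $M$, with $L=\ln(\mu^2/M^2)$,

$$
F_1^{(1)}=c_1-\kappa\Big[L+\frac12-\frac{m^2}{M^2}-\frac{\hat s}{9M^2}+\dots\Big],\qquad F_2^{(1)}=\frac{5\kappa m^2}{6M^2}+\dots \tag{9}
$$

The cancellation of poles in Eq. (15) of Ref. [4] requires a triangle twice as large. That corresponds to $K_3=\sqrt2$, the coupling of the full isospin current, whereas only the vector half of the weak current couples to two PGBs. The octet strength $C|Y|^2$ also differs: it is $12m^2/F_\pi^2$ there and $16m^2/3F_\pi^2$ according to (3).

**Reduction of the two-loop problem to one function.** Let the scalars be heavy compared with $\sqrt{\hat s}$ and $m$. The large-mass expansion [12] replaces the heavy subgraphs by local operators. At second order in the couplings (2), only operators of dimension at most four are unsuppressed.

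The kinetic and mass operators are absorbed in the quark fields and the measured top mass, and color gauge invariance fixes their gluon couplings. The one operator left is $\bar t_L\gamma^\mu b_LW^+_\mu$. Thus

$$
\sigma=(1+2\,{\rm Re}F_1)\,\sigma_{\rm SM}, \tag{10}
$$

where $\sigma_{\rm SM}$ includes its real and virtual QCD corrections. The constant $F_1$ is given by the diagrams with all light masses and external momenta set to zero.

The $W$ cannot attach to the internal $t_R$. When it attaches to the scalar line, the diagrams define a function $v(a_i,b_j)$. All other diagrams, including the leg corrections, contain a single scalar, which lies wholly on the $b$ side or wholly on the $t$ side of the $W$ vertex. The two sets are mirror images, so they sum to $\sum|\xi_i|^2u(a_i)+\sum|\eta_j|^2u(b_j)$ with one function $u$.

For a degenerate weak doublet the current is conserved and the total vanishes. This gives $v(a,a)+2u(a)=0$. Therefore, at one and at two loops,

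$$
\boxed{F_1=\frac{C}{16\pi^2}\Big[\sum_{i,j}\eta_j^*K_{ji}\xi_i\,v(a_i,b_j)-\frac12\sum_i|\xi_i|^2v(a_i,a_i)-\frac12\sum_j|\eta_j|^2v(b_j,b_j)\Big]} \tag{11}
$$

up to the constant $c_1$, which is needed when the poles do not cancel.

**The two-loop diagrams.** We use Euclidean momenta, Feynman gauge, and the measure $\int_k=\int d^dk/[\pi^{d/2}\Gamma(1+\epsilon)]$. Define

$$
l=k-p,\quad x=k^2,\quad y=p^2,\quad z=l^2,\quad s_k=\frac{\not\!k}{k^2},\quad D_a=\frac1{x+a},\quad\bar D_a=\frac1{y+a},
$$

and $E=D_aD_b$, $\bar E=\bar D_a\bar D_b$. A zero-momentum $W$ is inserted by the shift $k\to k-W$ on the scalar line. With no gluon, or one gluon, attached, that line is

$$
X_\rho=2k_\rho E,\qquad Z_{\mu\rho}=2D_a\bar D_b\big[(k+p)_\mu(k_\rho D_b+p_\rho\bar D_a)-\delta_{\mu\rho}\big]. \tag{12}
$$

The last term is the $W$–gluon seagull. Each diagram is a matrix $\Lambda_\rho$, and contributes $A/d$ to $v$, where $A=\frac14{\rm tr}\,\gamma_\rho\Lambda_\rho$. At one loop $\Lambda_\rho=\int_ks_kX_\rho$, so $A=2P$ with $P=\int_kE$.

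We classify the two-loop diagrams by the ends of the gluon: an external quark ($q$), the internal fermion ($f$), or the scalar ($S$). To allow checks we keep the three Casimirs distinct, although $C_q=C_f=C_F$ here.

| Class | Color factor | Integrand of $\Lambda_\rho$, times $z$ |
|---|---|---|
| $ff$ | $C_f$ | $s_k\gamma_\mu s_p\gamma_\mu s_kX_\rho$ |
| $qf$ | $\frac12(C_q+C_f-C_S)$ | $-s_k\gamma_\mu s_ps_l\gamma_\mu X_\rho+{\rm mirror}$ |
| $qq$ | $C_q$ | $\gamma_\mu s_ls_ps_l\gamma_\mu X_\rho$ |
| $fS$ | $\frac12(C_f+C_S-C_q)$ | $s_p\gamma_\mu s_kZ_{\mu\rho}$ |
| $qS$ | $\frac12(C_q+C_S-C_f)$ | $(s_ps_l\gamma_\mu-\gamma_\mu s_ls_k)Z_{\mu\rho}$ |
| $SS$ | $C_S$ | $2s_kE\big[(k+p)^2\big(k_\rho D_a\bar D_a+k_\rho D_b\bar D_b+p_\rho\bar E\big)-(k+p)_\rho(\bar D_a+\bar D_b)\big]$ |

In the first three classes the $p$ integral is massless. We use

$$
\int_p\frac{p_\mu}{yz}=\frac{k_\mu}2\int_p\frac1{yz},\qquad\int_p\frac1{yz^{n+1}}=-\frac{d-n-2}{n\,x}\int_p\frac1{yz^n}.
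$$

With $J=\iint E/(yz)$, the traces give

$$
\begin{aligned}
A_{ff}&=-2(d-2)\iint\frac{k\cdot p\,E}{xyz}=-(d-2)J,\\
A_{qf}&=-4d\iint\frac{p\cdot l\,E}{yz^2}=2d(d-2)J,\\
A_{qq}&=-(d-2)\iint\frac{[(x-y)^2-z(x+y)]E}{yz^3}=-\tfrac12(d-2)^2(d-3)J .
\end{aligned} \tag{13}
$$

The other three traces are

$$
\begin{aligned}
A_{fS}&=\iint D_a\bar D_b\Big[\frac{(x+3y-z)D_b}{yz}+\frac{(3x+y-z)\bar D_a}{xz}+(d-2)\frac{x+y-z}{xyz}\Big],\\
A_{qS}&=\iint\frac{D_a\bar D_b}{y}\Big[\frac{(x-y)(2xD_b+2y\bar D_a-d)}{z^2}+\frac{d-(3x+y)D_b}{z}+D_b\Big]+(a\leftrightarrow b),\\
A_{SS}&=\iint\frac Ez\Big[2(2x+2y-z)(D_a\bar D_a+D_b\bar D_b)+\frac{(x+y-z)(2x+2y-z)\bar E}{x}\\
&\qquad\qquad-\frac{(3x+y-z)(\bar D_a+\bar D_b)}{x}\Big].
\end{aligned} \tag{14}
$$

We take partial fractions in $x$ and $y$ and drop the polynomial parts, which are scaleless. What remains is expressed through the standard vacuum integrals [13]

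$$
t_a=\int_kD_a,\qquad I_{ab}=\iint\frac{D_a\bar D_b}{z},\qquad\tilde I_{ab}=\iint\frac{D_a\bar D_b}{z^2}.
$$

Integration by parts with $\partial_k\cdot k$ and $\partial_k\cdot l$ gives

$$
\delta^2\tilde I_{ab}=(d-3)(a+b)I_{ab}+(d-2)t_at_b,\qquad\delta=b-a. \tag{15}
$$

At $a=b$ this fixes $I_{aa}=-(d-2)t_a^2/[2(d-3)a]$. Doubled massive propagators follow by differentiating $t_a\propto a^{d/2-1}$ and $I_{aa}\propto a^{d-3}$. Introduce

$$
R=-2\iint\frac{k\cdot p\,D_a\bar D_b}{xyz}=\frac{(a+b)I_{ab}+t_at_b-aI_{a0}-bI_{b0}}{ab},\qquad
G=\frac{d-1}{d-3}\,\frac{t_a^2/a-t_b^2/b}{a-b}, \tag{16}
$$

and note that $P=(t_a-t_b)/\delta$ and $J=(I_{a0}-I_{b0})/\delta$. The partial fractions then read

$$
\begin{aligned}
A_{fS}&=\Big\{\frac1\delta\Big[\Big(3+\frac ab\Big)I_{ab}-4I_{bb}-\frac abI_{a0}+I_{b0}+\frac{(t_a-t_b)t_b}{b}\Big]+(a\leftrightarrow b)\Big\}-(d-2)R,\\
A_{qS}&=\frac{(d-2)\delta}{b}\tilde I_{ab}+\frac db\big[(d-2)I_{a0}-I_{ab}\big]\\
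&\quad+\frac1\delta\Big[(2d-3)\Big(\frac abI_{a0}-I_{b0}\Big)-\Big(1+\frac{3a}b\Big)I_{ab}+4I_{bb}+\frac{(t_b-t_a)t_b}{b}\Big]+(a\leftrightarrow b),\\
A_{SS}&=\big[\Omega+2P^2+(d-2)G\big]+\big[2R+2J-4P^2-\Omega\big]-\big[R+G\big].
\end{aligned} \tag{17}
$$

The three brackets in $A_{SS}$ correspond to its three terms in (14), and $\Omega=8[aI_{aa}+bI_{bb}-(a+b)I_{ab}]/\delta^2$. Using (15) and collecting terms,

$$
\begin{aligned}
A_{fS}&=-(d-1)R-2J+G,\\
A_{qS}&=-(d-1)(d-3)R+2(2d-3)J-G,\\
A_{SS}&=R+2J-2P^2+(d-3)G .
\end{aligned} \tag{18}
$$

**Expansion in $\epsilon$.** To the order needed, with $\zeta_2=\pi^2/6$,

$$
t_a=-\frac{a^{1-\epsilon}}{\epsilon(1-\epsilon)},\qquad I_{a0}=-\frac{a^{1-2\epsilon}(1+2\zeta_2\epsilon^2)}{2\epsilon^2(1-\epsilon)(1-2\epsilon)} .
$$

Let $\langle\cdot\rangle$ be the uniform average over $r$ between $a$ and $b$. The mean and variance of $\ln r$ are

$$
\lambda(a,b)=\frac{a\ln a-b\ln b}{a-b}-1,\qquad w=1-\frac{ab\ln^2(a/b)}{(a-b)^2}. \tag{19}
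$$

With $\mathcal N=\langle r^{-2\epsilon}\rangle/\epsilon^2=\epsilon^{-2}[1-2\epsilon\lambda+2\epsilon^2(\lambda^2+w)+\dots]$, we have

$$
P=\frac{\langle r^{-\epsilon}\rangle}{\epsilon},\qquad P^2=\mathcal N(1-w\epsilon^2),\qquad J=\mathcal N\,\frac{1+2\zeta_2\epsilon^2}{2(1-\epsilon)},\qquad G=\mathcal N\,\frac{3-2\epsilon}{(1-\epsilon)^2}. \tag{20}
$$

The integral $R$ has no subdivergence, so its mass dependence can be computed in four dimensions. The angular average of $2k\cdot p/z$ is $\min(x,y)/\max(x,y)$. Up to a constant, then,

$$
R=-\int_0^\infty\!\!\int_0^\infty dx\,dy\,\frac{\min(x,y)}{\max(x,y)}D_a\bar D_b=\int_0^1dr\,\big[\lambda(a,b/r)+\lambda(b,a/r)\big], \tag{21}
$$

where $r$ is the ratio of the smaller variable to the larger. Equation (16) gives $R(a,a)=-1/\epsilon-4+2\ln a+2\zeta_2$, which fixes the constant. Thus $R=-1/\epsilon-4+2\lambda+\varphi$, with

$$
\varphi=\ln(ab)-2\lambda+\frac ba\Big[\zeta_2-{\rm Li}_2\Big(1-\frac ab\Big)\Big]+\frac ab\Big[\zeta_2-{\rm Li}_2\Big(1-\frac ba\Big)\Big]. \tag{22}
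$$

This function depends only on $a/b$ and equals $2\zeta_2$ at $a=b$.

Each $A$ is now $\mathcal N$ times a polynomial in $\epsilon$, with these coefficients:

| Class | $\epsilon^0$ | $\epsilon^1$ | $\epsilon^2$ |
|---|---|---|---|
| $ff$ | $-1$ | $0$ | $-2\zeta_2$ |
| $qf$ | $8$ | $-4$ | $16\zeta_2$ |
| $qq$ | $-1$ | $3$ | $-2-2\zeta_2$ |
| $fS$ | $2$ | $6$ | $14-2\zeta_2-3\varphi$ |
| $qS$ | $2$ | $0$ | $10\zeta_2-3\varphi$ |
| $SS$ | $2$ | $-2$ | $2\zeta_2-6+2w+\varphi$ |

The bare Yukawa product is the renormalized one times $1-3(C_q+C_f)h/\epsilon$, and the bare squared masses carry the factor $1-3C_Sh/\epsilon$ [14]. Including the color factors,

$$
\begin{aligned}
d\,v={}&2P\Big[1-\frac{3(C_q+C_f)h}{\epsilon}+3C_Sh\Big]+h\mathcal N\Big\{C_q\big[3-2\epsilon+(12\zeta_2-9)\epsilon^2\big]\\
&+C_f\big[3+\epsilon+7\epsilon^2\big]+C_S\big[3\epsilon+(1-2\zeta_2+2w-2\varphi)\epsilon^2\big]\Big\}.
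\end{aligned} \tag{23}
$$

The nonlocal terms $\lambda/\epsilon$ cancel. The remaining poles are independent of the masses:

$$
v_{\rm pole}=\frac1{2\epsilon}+\frac h4\Big[-\frac{3(C_q+C_f)}{\epsilon^2}+\frac{9C_S-\frac72C_q-\frac12C_f}{\epsilon}\Big]. \tag{24}
$$

Setting $C_q=C_f=C_F$, the finite part is

$$
\boxed{
\begin{aligned}
v(a,b)=\frac{1-2\lambda}{4}+\frac{\alpha_s}{16\pi}\Big\{&C_F\big[6(\lambda^2+w)+2\lambda+2\pi^2-4\big]\\
&+C_S\Big[\frac{11}2-\frac{\pi^2}3-12\lambda+2w-2\varphi\Big]\Big\}.
\end{aligned}} \tag{25}
$$

Besides the cancellation of nonlocal poles, there are three checks.

1. *Gauge invariance.* Replace the gluon propagator by $l_\mu l_\nu/z^2$ and use $l_\mu Z_{\mu\rho}=X_\rho(p)-X_\rho(k)$. The six classes reduce to one integral with weights $1,-2,1,-2,-2,1$. Their color-weighted sum vanishes.

2. *The single pole.* The combination $9C_S-\frac72C_q-\frac12C_f$ coincides with the gauge–Yukawa term of the two-loop fermion anomalous dimension, normalized to its one-loop Yukawa term [14]. For $C_q=0$ the Ward identity requires this.

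3. *The finite parts.* For $a=b$, a shift of loop momenta moves the $W$ insertion to the internal fermion. This gives the different integrals
$$
A_{fS}=2(d-2)\iint\frac{(x+k\cdot p)D_a\bar D_a}{xyz},\qquad A_{qS}=2(d-2)\iint\frac{(x-y)D_a\bar D_a}{yz^2},
$$
and $A_{SS}=(d-2)\iint(k+p)^2D_a^2\bar D_a/(xz)$. They reproduce the last three rows of the table with $w=0$ and $\varphi=2\zeta_2$.

**Split doublets.** Suppose that the scalars fill complete weak doublets, as in Ref. [15]. Unitarity of the mass rotations implies that $\omega_{ij}=\eta_j^*K_{ji}\xi_i$ obeys

$$
\sum_j\omega_{ij}=|\xi_i|^2,\qquad\sum_i\omega_{ij}=|\eta_j|^2 . \tag{26}
$$

The poles then cancel in (11), and

$$
F_1=-\frac{C}{16\pi^2}\sum_{i,j}\omega_{ij}\,\mathcal D(a_i,b_j),\qquad\mathcal D=\tfrac12[v(a,a)+v(b,b)]-v(a,b).
$$

For a given pair, choose $\mu^2=\sqrt{ab}$ and put $\theta=\frac12|\ln(a/b)|$. Then $\lambda=\theta\coth\theta-1$, $w=1-\theta^2/\sinh^2\theta$, and $\theta^2-\lambda^2-w=2\lambda$. Equation (25) becomes

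$$
\mathcal D=\frac{\theta\coth\theta-1}{2}\Big\{1+h\big[5C_F+(6-\chi)C_S\big]\Big\},\qquad\chi=\frac{w+2\zeta_2-\varphi}{\lambda}. \tag{27}
$$

It is of second order in a small splitting, as expected from the Ademollo–Gatto theorem [16].

We now show that $0\le\chi\le3$ for every mass ratio. Put $\gamma(\ln x)=x(D_a-D_b)$, which has a fixed sign. By (21),

$$
\psi\equiv2\lambda+\varphi-2\zeta_2=R(a,b)-\tfrac12[R(a,a)+R(b,b)]=\frac12\iint dr\,dr'\,e^{-|r-r'|}\gamma(r)\gamma(r').
$$

Since $2\gamma(r)\gamma(r')\le\gamma(r)^2+\gamma(r')^2$, it follows that $0\le\psi\le\int\gamma^2dr=2\lambda$. Hence $0\le2\zeta_2-\varphi\le2\lambda$. Also $w\ge0$, because it is a variance, and

$$
(\lambda-w)\sinh^2\theta=\sum_{n\ge3}\Big(\frac n2-1\Big)\frac{(2\theta)^{2n}}{(2n)!}\ge0 .
$$

Together these give the bound. The QCD factor in (27) is therefore exactly $1+20h/3$ for singlets. For octets it lies between $1+47h/3$ and $1+74h/3$.

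**The OGTM.** Inserting (3) into (11) gives $F_1=c_1-2\kappa\,v(M^2,M^2)$, that is,

$$
F_1=c_1-\kappa\Big\{L+\frac12+h\Big[4L^2+\frac{50}3L+\frac{67}{12}-\frac{\pi^2}6\Big]\Big\}. \tag{28}
$$

Here $d\ln\kappa/d\ln\mu^2=-8h$ and $d\ln M^2/d\ln\mu^2=-9h$. Scale independence of $F_1$ then requires

$$
\frac{dc_1}{d\ln\mu^2}=\kappa\Big(1+\frac{65}{3}h\Big). \tag{29}
$$

The poles do not depend on masses, so (29) holds for light octets as well.

The nonlinear Lagrangian (1) has further vertices that can act at order $\alpha_sm^2/F_\pi^2$, with one factor of $m$ supplied by a chirality flip. The vertex with a $W$ and three PGBs does not contribute. It gives either $W$–PGB mixing, proportional to $q^\mu$, or a $W$–PGB–gluon amplitude that is odd under charge conjugation.

This leaves the $\pi^2$ term in the top mass operator and the Wess–Zumino–Witten term [17]. Both give diagrams of the Barr–Zee type [18], which have been studied for octet scalars in connection with electric dipole moments [19]. We compute $\langle\Sigma^\dagger\rangle$ in a soft field $\mathcal V_{\mu\nu}$ and a gluon field $\mathcal G_{\mu\nu}$ of Minkowski momentum $l$.

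For $N_{TC}$ technicolors, the usual anomaly vertex can be written as

$$
\mathcal L_{\rm WZW}\supset\frac{iN_{TC}}{8\pi^2F_\pi}{\rm Tr}\,\pi(B_R-B_L),\qquad B_{R,L}=\tfrac14{\rm tr}_D\big[P_{R,L}\,\sigma\!\cdot\!\mathcal V\;\sigma\!\cdot\!\mathcal G\big],
$$

where $B_R+B_L=2\mathcal V_{\mu\nu}\mathcal G^{\mu\nu}$. It induces $\langle\pi\rangle$ through the octet propagator.

For the $\pi^2$ term, a complex scalar of mass $M$ with unit charges under both fields has the known loop [20]

$$
\langle|\phi|^2\rangle\supset-\frac{\mathcal V_{\mu\nu}\mathcal G^{\mu\nu}}{16\pi^2}f_M,\qquad f_M=\int_0^1\frac{x(1-x)\,dx}{M^2-x(1-x)l^2}.
$$

The component $\pi_{ij}$ has propagator weight $1/2$ and charges $\mathcal V_i-\mathcal V_j$ and $\mathcal G_i-\mathcal G_j$. Summing the product of charges over $j$ gives $6\mathcal V_i\mathcal G_i$ from the techniquark labels (octets) and $2\mathcal V_i\mathcal G_i$ from the technilepton labels (triplets). With $\Sigma^\dagger=1-2i\pi/F_\pi-2\pi^2/F_\pi^2+\dots$, we obtain

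$$
\langle\Sigma^\dagger\rangle\supset\frac1{16\pi^2F_\pi^2}\Big[\frac{2N_{TC}(B_R-B_L)}{M^2-l^2}+(B_R+B_L)(3f_M+f_{M_3})\Big]. \tag{30}
$$

We insert this in $-m\,\bar t_R\langle\Sigma^\dagger\rangle b_L$ and attach the gluon to either quark. The two attachments are equal. Averaging $l_\alpha\!\not\!l\to l^2\gamma_\alpha/4$, they convert

$$
c(l^2)\,\bar t_R\,\Gamma^{\alpha\beta}\mathcal G_{\alpha\beta}\,b_L\;\longrightarrow\;hC_F\;\bar t_R\,\sigma\!\cdot\!\Gamma\,b_L\int_0^\infty dx\,c(-x)
$$

for any antisymmetric tensor $\Gamma^{\alpha\beta}$. Under this map $B_R\to0$ and $B_L\to2\sigma\cdot\mathcal V$. Each of the form factors $1/(M^2-l^2)$ and $f_M$ integrates to $\ln(\mu^2/M^2)$ plus a constant. Finally, $\sigma\cdot\mathcal V\to i\sigma^{\mu\nu}q_\nu\mathcal W_\mu$. These diagrams therefore contribute only to the tensor form factor:

$$
F_2=c_2+\kappa h\Big[(4N_{TC}-6)\ln\frac{\mu^2}{M^2}-2\ln\frac{\mu^2}{M_3^2}\Big]. \tag{31}
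$$

The mass-independent terms are absorbed in a second low-energy constant $c_2$.

For heavy colored PGBs, convolution of (6) with the parton distributions gives the hadronic result

$$
\frac{\delta\sigma}{\sigma_{\rm SM}}=2F_1+\bar\rho\,F_2,\qquad2\le\bar\rho\le3, \tag{32}
$$

with $F_1$ and $F_2$ from (28) and (31). Here $\bar\rho$ is the Born-weighted average of $6\hat s/(2\hat s+m^2)$. Its bounds follow from $\hat s\ge m^2$ and hold for any collider and any non-negative parton distributions.

## III. Numerical results and discussions

The numbers below are direct evaluations of the closed formulas. For illustration we take $\kappa=0.0173$, which corresponds to the inputs $m=176$ GeV and $F_\pi=123$ GeV of Ref. [4], and $\alpha_s=0.095$.

In the OGTM, each unit of the logarithm between the octet mass and the TC scale lowers the cross section by $2\kappa=3.5\%$ at one loop. By (29), this becomes $4.0\%$ at two loops. For $N_{TC}=4$ and $M_3=M$, the tensor term (31) adds back between $0.2\%$ and $0.3\%$ per unit. The PGB theory thus predicts the dependence on the PGB masses. It does not predict an absolute maximum such as $-2.4\%$, because $c_1$ and $c_2$ depend on the underlying dynamics.

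An absolute prediction for $F_1$ follows if the octet PGBs have scalar partners of mass $M_S$ that complete the weak doublets, as in a linear sigma model. Equations (3) and (26) then assign a total weight $|Y|^2$ to the pairs of unequal mass, so

$$
2F_1=-4\kappa\,(\theta\coth\theta-1)\Big[1+h\Big(\frac{74}3-3\chi\Big)\Big],\qquad\theta=\ln\frac{M_S}{M}. \tag{33}
$$

For $M_S=3M$ we have $\theta\coth\theta-1=0.373$ and $\chi=1.09$. The correction is then $-2.6\%$ at one loop and $-3.0\%$ at two loops. For arbitrary mass ratios the enhancement in (27) is between 12% and 19% for octets, and is 5% for singlets. The same factor $1+2F_1$ multiplies the $t$-channel cross section and the top width.

The two-loop result has three limits.

- It is the leading term for heavy scalars. At $\sqrt{\hat s}=300$ GeV, the one-loop power corrections in (9) add about $0.15\kappa$ to (6) for $M=1$ TeV and about $0.9\kappa$ for $M=400$ GeV. In the mass range of Ref. [4] one should use the exact one-loop result (8) together with (29). The two-loop constant in (28) is only indicative there.
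- It does not contain terms of fourth order in the Yukawa couplings or terms from scalar self-interactions. These are separate orders and can be important in a strongly coupled model.
- The OGTM has no light Higgs boson and serves here as a benchmark. Equations (11), (25) and (27) do not depend on it. They apply to any heavy scalars with the couplings (2), including top-pions and additional singlet or octet doublets.

In summary, we have extended the scalar correction to single-top-quark production from one loop to order $\alpha_s\times(\text{Yukawa})^2$, at leading power and for arbitrary mass ratios. For split doublets QCD always enhances the contribution of each pair of states. In the OGTM it raises the coefficient of the PGB logarithm by about 16% and generates a tensor coupling that depends on the number of technicolors.

## Reference

1. ATLAS Collaboration, arXiv:2610.11465.
2. M. Smith and S. Willenbrock, Phys. Rev. D 54 (1996) 6696.
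3. Z. L. Liu and J. Gao, arXiv:1807.03835.
4. G. Lu, Y. Cao, J. Huang, J. Zhang and Z. Xiao, hep-ph/9701406.
5. E. Farhi and L. Susskind, Phys. Rev. D 20 (1979) 3404; J. Ellis, M. K. Gaillard, D. V. Nanopoulos and P. Sikivie, Nucl. Phys. B 182 (1981) 529.
6. X. Wang, Y. Xi, Y. Zhang and H. Jin, arXiv:0803.1231.
7. W. Bernreuther, P. González and M. Wiebusch, arXiv:0812.1643.
8. R. Martinez and G. Valencia, arXiv:1612.00561.
9. E. H. Simmons, hep-ph/9612402.
10. E. Malkawi and C.-P. Yuan, hep-ph/9405322.
11. G. Degrassi and P. Slavich, arXiv:1002.1071.
12. V. A. Smirnov, *Applied Asymptotic Expansions in Momenta and Masses* (Springer, 2002).
13. A. I. Davydychev and J. B. Tausk, Nucl. Phys. B 397 (1993) 123.
14. M. E. Machacek and M. T. Vaughn, Nucl. Phys. B 222 (1983) 83; M. Luo, H. Wang and Y. Xiao, hep-ph/0211440, Eqs. (28), (29), (33) and (86).
15. A. V. Manohar and M. B. Wise, Phys. Rev. D 74 (2006) 035009.
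16. M. Ademollo and R. Gatto, Phys. Rev. Lett. 13 (1964) 264.
17. J. Wess and B. Zumino, Phys. Lett. B 37 (1971) 95; E. Witten, Nucl. Phys. B 223 (1983) 422.
18. S. M. Barr and A. Zee, Phys. Rev. Lett. 65 (1990) 21.
19. H. Gisbert, V. Miralles and J. Ruiz-Vidal, arXiv:2111.09397.
20. V. Ilisie, arXiv:1502.04199.
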